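\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\order}{\operatorname{order}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\rem}{\paragraph*{Remarks}}

\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Group Lifting Structures Without the Order-Increasing Property:
Sharp Criteria for Unique Lifting Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brislawn proved that the irreducible lifting factorizations generated by a group lifting structure are unique modulo rescaling when the structure is invariant under gain scaling and polyphase order-increasing. The order-increasing hypothesis is replaced here by a necessary and sufficient condition, and the invariance hypothesis is removed when there is one base filter bank. An explicit test is then given in terms of loop filters, the products of an upper and a lower lifting filter. A structure is called directed if no loop filter is causal or if none is anticausal. Directed structures have unique factorizations over any one base, and they include every order-increasing structure whose lifting filters form vector spaces. For such vector spaces the test is proven to be necessary as well in four classes: arbitrary prescribed tap positions, linear phase filters, causal filters, and structures with a loop filter $a+bz^{\pm1}$. In particular, if the upper and lower filters may use the powers of $z$ in arbitrary sets $A_0$ and $A_1$, factorizations are unique if and only if the elements of $A_0+A_1$ are all positive or all negative. Necessity of the test for general vector spaces of filters is left open.
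\end{abstract}

\section{Introduction}\label{sec:Intro}
This paper asks when a two-channel FIR perfect reconstruction filter bank determines its own lifting steps. Every unimodular polyphase matrix has a lifting factorization~\cite{DaubSwel98}, and it has infinitely many unless the lifting filters are restricted. Brislawn~\cite{GLS1} expressed such restrictions by a \emph{group lifting structure}, which draws the upper and lower lifting filters from additive groups $\PP_0$ and $\PP_1$ of Laurent polynomials. His uniqueness theorem~\cite[Theorem~1]{GLS1} assumes that these groups are invariant under gain scaling and that every step of every irreducible cascade raises the polyphase order. The second assumption was verified for the whole- and half-sample symmetric (WS and HS) classes in~\cite{GLS2}, and its group-theoretic consequences were developed in~\cite{GTS}.

The order-increasing property quantifies over all cascades, and it is only sufficient. We give an exact criterion that applies to every gain-invariant structure, and a test that can be read off from the lifting filters. The main result, Theorem~\ref{thm:main}, shows that this test decides uniqueness in four classes of structures.

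\subsection{Two Motivating Structures}
Let $\upsilon(S)$ and $\lambda(S)$ be the upper and lower lifting matrices with lifting filter $S$. Take real constants as upper filters, $\PP_0=\mathbb{R}$, and compare
\begin{equation}\label{two_structures}
\PP_1=\spn\{z,\,z^2\}\qquad\text{with}\qquad \PP_1=\spn\{z,\,z^{-2}\}.
\end{equation}
Neither structure is order-increasing, because a constant step leaves the polyphase order unchanged. In neither is the product of an upper and a lower filter a nonzero constant, so neither contains a rescaled copy of the familiar nonunique factorizations of constant matrices. Nevertheless they behave differently. The first has unique factorizations. In the second, the nine-step product
\begin{equation}\label{nine_steps}
\upsilon(1)\,\lambda(z)\,\upsilon(-2)\,\lambda(-z)\,\upsilon(1)\,
\lambda(-z^{-2}/2)\,\upsilon(-1)\,\lambda(z)\,\upsilon(1)
\end{equation}
is lower triangular, and we shall see that this destroys uniqueness. The same failure occurs for $\PP_1=\spn\{z^{\alpha},z^{-\beta}\}$ with any integers $\alpha,\beta\geq1$.

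\subsection{Technical Approach}
The entries of a product of lifting matrices are continuants of the lifting filters, and uniqueness fails when one of these continuants vanishes. To rule this out we follow just one end of the support of the scalar filters. The polyphase order mixes the two ends, and cancellation at the other end turns out to be harmless.

The harder direction is to \emph{produce} a vanishing continuant when cancellation is possible at both ends. Our tool is a transfer lemma (Lemma~\ref{lem:transfer}) that carries a vanishing continuant from one space of filters to another. On monomials it performs a subtraction step of the Euclidean algorithm on the exponents. Repeating it reduces the problem to constant filters.

\subsubsection{Comparison to Other Work}
The closest results are those of~\cite{GLS1,GLS2,GTS}, which obtain uniqueness from the order-increasing property. The later work~\cite{Causal} constructs causal lifting factorizations from degree-reducing solutions of Diophantine equations, which is a different problem.

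Several ingredients are classical. Continuants and degree growth underlie the structure theory of $GL_2$ over polynomial rings due to Nagao~\cite{Nagao} and Cohn~\cite{Cohn}; see also~\cite{Serre}. Lemma~\ref{lem:growth} adapts that argument to base filter banks. Detecting a relation from a vanishing matrix entry, as in Lemma~\ref{lem:null}, is standard for groups with two parabolic generators~\cite{LyndonUllman}. Vanishing continuants with restricted entries are also studied through quiddity sequences~\cite{CuntzHolm,Mabilat}. The change of variables in Lemma~\ref{lem:transfer} is reduction of order for a three-term recurrence, and the lemma was suggested by the folding of continued fractions~\cite{Folded}. We have not found that lemma, Theorem~\ref{thm:order}, or Theorem~\ref{thm:main} in the literature.

\subsubsection{Outline of the Paper}
Section~\ref{sec:Review} fixes notation and defines directed structures. Section~\ref{sec:Null} proves the exact criterion. Section~\ref{sec:Directed} proves uniqueness for directed structures and compares them with order-increasing ones. Section~\ref{sec:Classification} proves the transfer lemma and the main theorem. Section~\ref{sec:Concl} states what remains open.

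\section{Filter Banks and Group Lifting Structures}\label{sec:Review}
\subsection{Filters and Degrees}
For a nonzero scalar or matrix Laurent polynomial $F$, let $d^+F$ be the largest $n$ for which $z^n$ occurs in $F$, and let $d^-F$ be the largest $n$ for which $z^{-n}$ occurs. Put $d^{\pm}0\equiv-\infty$. The order of $F\neq0$ is
\[ \order(F)\equiv d^+F+d^-F\geq0 . \]
A filter is \emph{causal} if $d^+F\leq0$ and \emph{anticausal} if $d^-F\leq 0$, so the filters with both properties are the constants. Both degrees are additive on products of scalars and subadditive on products of matrices.

Let $\mathscr{N}\equiv SL(2,\mathbb{C}[z,z^{-1}])$. The adjugate formula gives $d^{\pm}(\mat{H}^{-1})=d^{\pm}\mat{H}$ for $\mat{H}\in\mathscr{N}$. The scalar filters of the polyphase matrix $\mat{H}$ are
\[ H_i(z)\equiv H_{i0}(z^2)+zH_{i1}(z^2),\qquad i=0,1, \]
and they are nonzero because the rows of $\mat{H}$ are.

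\subsection{Lifting Cascades}
We use the definitions of~\cite{GLS1}. Write
\[
\upsilon(S)\equiv\begin{bmatrix}1&S\\0&1\end{bmatrix},\quad
\lambda(S)\equiv\begin{bmatrix}1&0\\S&1\end{bmatrix},\quad
\mat{D}_K\equiv\diag(1/K,K),\quad
\gamma_K\mat{A}\equiv\mat{D}_K\mat{A}\mat{D}_K^{-1}.
\]
A \emph{group lifting structure} $\mathfrak{S}=(\mathscr{D},\mathscr{U},\mathscr{L},\mathfrak{B})$ consists of a group $\mathscr{D}$ of constant matrices $\mat{D}_K$, the groups $\mathscr{U}=\upsilon(\PP_0)$ and $\mathscr{L}=\lambda(\PP_1)$ for additive groups $\PP_i<\mathbb{C}[z,z^{-1}]$, and a set $\mathfrak{B}\subset\mathscr{N}$ of bases. We assume throughout that $\PP_0,\PP_1\neq\{0\}$ and $\mathfrak{B}\neq\emptyset$. Let $\mathscr{C}\equiv\langle\mathscr{U}\cup\mathscr{L}\rangle$. The structure is \emph{$\mathscr{D}$-invariant} if $\gamma_K$ preserves $\mathscr{U}$ and $\mathscr{L}$ for all $\mat{D}_K\in\mathscr{D}$.

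A product of matrices from $\mathscr{U}\cup\mathscr{L}$ is \emph{irreducible} if no factor is $\mat{I}$ and the factors alternate between $\mathscr{U}$ and $\mathscr{L}$. Merging adjacent factors of the same type and deleting identities brings any product to irreducible, possibly empty, form. An irreducible factorization in $\mathfrak{S}$ is an expression
\begin{equation}\label{cascade}
\mat{H}=\mat{D}_K\,\mat{S}_{N-1}\cdots\mat{S}_0\,\mat{B},\qquad
\mat{D}_K\in\mathscr{D},\quad\mat{B}\in\mathfrak{B},\quad N\geq0,
\end{equation}
in which the product of the $\mat{S}_n$ is irreducible. Factorizations are \emph{unique modulo rescaling} if any second such factorization of $\mat{H}$, marked with primes, satisfies
\begin{equation}\label{rescaling}
N'=N,\qquad \mat{B}'=\mat{D}_\alpha\mat{B},\qquad
\mat{S}'_n=\gamma_\alpha\mat{S}_n,\qquad\text{where }\alpha\equiv K/K'.
\end{equation}
They are \emph{unique} if, in addition, $\alpha=1$ always.

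Put $\mat{E}^{(-1)}\equiv\mat{B}$ and $\mat{E}^{(n)}\equiv\mat{S}_n\mat{E}^{(n-1)}$. The \emph{update characteristic} $m$ of $\mat{S}_n$ is $0$ for an upper step and $1$ for a lower step. If $S_n\in\PP_m$ is the lifting filter, the scalar filters obey
\begin{equation}\label{scalar_step}
E^{(n)}_m(z)=E^{(n-1)}_m(z)+S_n(z^2)E^{(n-1)}_{1-m}(z),\qquad
E^{(n)}_{1-m}=E^{(n-1)}_{1-m}.
\end{equation}
The structure is \emph{order-increasing} if $\order(\mat{E}^{(n)})>\order(\mat{E}^{(n-1)})$ at every step of every irreducible factorization. Theorem~1 of~\cite{GLS1} states that $\mathscr{D}$-invariant, order-increasing structures have factorizations that are unique modulo rescaling.

\subsection{Loop Filters}
\begin{defn}\label{defn:directed}
A \emph{loop filter} of $\mathfrak{S}$ is a product $pq$ of nonzero filters $p\in\PP_0$ and $q\in\PP_1$. The structure is \emph{advancing} if no loop filter is causal, \emph{delaying} if no loop filter is anticausal, and \emph{directed} if it is advancing or delaying.
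\end{defn}

Equivalently, $\mathfrak{S}$ is directed if for at least one choice of sign
\[ \inf_{0\neq p\in\PP_0}d^{\pm}p\;+\inf_{0\neq q\in\PP_1}d^{\pm}q\;>\;0 . \]

\begin{defn}
The structure is \emph{linear} if there is a subfield $\F\subset\mathbb{C}$ such that $\PP_0$ and $\PP_1$ are $\F$-subspaces of $\F[z,z^{-1}]$.
\end{defn}

A linear structure whose gains lie in $\F$ is $\mathscr{D}$-invariant, since $\gamma_K$ multiplies lifting filters by $K^{\pm2}$.

\section{Null Sequences and an Exact Criterion}\label{sec:Null}
\subsection{Continuants}
Continuants are defined by $\kappa(\,)\equiv1$, $\kappa(x_1)\equiv x_1$, and
\[ \kappa(x_1,\ldots,x_n)\equiv x_n\,\kappa(x_1,\ldots,x_{n-1})+\kappa(x_1,\ldots,x_{n-2}). \]
Let $\mat{M}(x)\equiv\left[\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right]$ and $\mat{J}\equiv\mat{M}(0)$, so that $\upsilon(x)=\mat{M}(x)\mat{J}$ and $\lambda(x)=\mat{J}\mat{M}(x)$. Induction gives, for $n\geq2$,
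\begin{equation}\label{continuant_matrix}
\mat{M}(x_1)\cdots\mat{M}(x_n)=
\begin{bmatrix}
\kappa(x_1,\ldots,x_n)&\kappa(x_1,\ldots,x_{n-1})\\
\kappa(x_2,\ldots,x_n)&\kappa(x_2,\ldots,x_{n-1})
\end{bmatrix}.
\end{equation}
We also need, for any nonzero rational function $s$,
\begin{align}
\kappa(sx_1,\,x_2/s,\,sx_3,\ldots)&=s^{\,n\bmod 2}\,\kappa(x_1,\ldots,x_n),\label{gauge}\\
\kappa(\ldots,a,0,b,\ldots)&=\kappa(\ldots,a+b,\ldots).\label{merge}
\end{align}
The first identity follows by induction and the second from $\mat{M}(a)\mat{J}\mat{M}(b)=\mat{M}(a+b)$.

\begin{defn}
A \emph{null sequence} for the pair $(\PP_0,\PP_1)$, or for $\mathfrak{S}$, is a sequence of nonzero filters $x_1,\ldots,x_n$ taken alternately from $\PP_0$ and $\PP_1$, starting with either, such that $\kappa(x_1,\ldots,x_n)=0$.
\end{defn}

\begin{exmp}\label{exmp:null}
If $\mathfrak{S}$ is linear and has a constant loop filter $pq=c$, then $(p,\,-2q/c,\,p)$ is a null sequence, because $\kappa(x_1,x_2,x_3)=x_1x_2x_3+x_1+x_3$. The filters in~(\ref{nine_steps}) also form a null sequence. Their successive continuants are
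\[ 1,\;\; z+1,\;\; -2z-1,\;\; 2z^2+2z+1,\;\; 2z^2,\;\; 2z^2+2z,\;\; -2z,\;\; 2z,\;\; 0 . \]
\end{exmp}

\begin{lem}\label{lem:null}
If $\mathfrak{S}$ has no null sequence, then no nonempty irreducible product is diagonal. If $\mathfrak{S}$ has a null sequence, then some nonempty irreducible product equals $\mat{I}$, and every filter bank generated by $\mathfrak{S}$ has irreducible factorizations of arbitrarily large length.
\end{lem}
\begin{IEEEproof}
A single nontrivial step is not diagonal. An irreducible product of $n\geq2$ steps equals~(\ref{continuant_matrix}) up to factors $\mat{J}$ on the left and right. A zero entry is therefore the continuant of a nonempty block of consecutive filters, and that block is a null sequence.

Conversely, let $x_1,\ldots,x_n$ be a null sequence. Conjugation by $\mat{J}$ exchanges upper and lower steps, so we may assume $x_1\in\PP_0$. Let
\[ \mat{W}\equiv\upsilon(x_1)\lambda(x_2)\cdots,\qquad \mat{G}\equiv\mat{M}(x_1)\cdots\mat{M}(x_n). \]
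Then $\mat{G}=\mat{W}$ for even $n$ and $\mat{G}=\mat{W}\mat{J}$ for odd $n$. Choose $y\neq0$ in $\PP_0$ for even $n$ and in $\PP_1$ for odd $n$. The matrix $\mat{T}\equiv\mat{G}\upsilon(y)\mat{G}^{-1}$ equals $\mat{W}\upsilon(y)\mat{W}^{-1}$ or $\mat{W}\lambda(y)\mat{W}^{-1}$, respectively. In both cases it is an irreducible product with upper steps at both ends.

Now $\mat{T}$ fixes the first column of $\mat{G}$, which is a nonzero multiple of $(0,1)^T$. As $\det\mat{T}=1$, the matrix $\mat{T}$ is lower triangular with unit diagonal. Hence for nonzero $q\in\PP_1$,
\[ \mat{Z}\equiv\mat{T}\,\lambda(q)\,\mat{T}^{-1}\lambda(-q) \]
is an irreducible product equal to $\mat{I}$. For every $k\geq1$ the products $\mat{Z}^k$ and $\mat{Z}^{-k}$ are irreducible and end in steps of opposite types. One of them can be inserted after $\mat{D}_K$ in~(\ref{cascade}) without losing irreducibility.
\end{IEEEproof}

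\subsection{The Criterion}
\begin{defn}
The set $\mathfrak{B}$ is \emph{separated} if $\mathfrak{B}\cap\mathscr{DC}\mat{B}\subset\mathscr{D}\mat{B}$ for all $\mat{B}\in\mathfrak{B}$.
\end{defn}

\begin{thm}[Exact criterion]\label{thm:exact}
Let $\mathfrak{S}$ be a group lifting structure.
\begin{enumerate}
\item[(a)] Suppose $\mathfrak{B}$ has one element. Irreducible factorizations are unique if and only if $\mathfrak{S}$ has no null sequence.
\item[(b)] Suppose $\mathfrak{S}$ is $\mathscr{D}$-invariant. Irreducible factorizations are unique modulo rescaling if and only if $\mathfrak{S}$ has no null sequence and $\mathfrak{B}$ is separated.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{lem:null}, a null sequence rules out either kind of uniqueness. Assume there is none, and let $\mat{D}_K\mat{C}\mat{B}=\mat{D}_{K'}\mat{C}'\mat{B}'$ with $\mat{C}$ and $\mat{C}'$ irreducible products. Put $\alpha\equiv K/K'$.

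(a) Here $\mat{B}'=\mat{B}$, so $\mat{C}'\mat{C}^{-1}=\mat{D}_\alpha$. By Lemma~\ref{lem:null} the product $\mat{C}'\mat{C}^{-1}$ simplifies to the empty product. Thus $\alpha=1$. Since $\mat{C}$ and $\mat{C}'$ are irreducible, simplification can occur only at their junction, so they agree step by step.

(b) Let $\mathfrak{B}$ be separated, and put $\mat{Z}\equiv(\mat{C}')^{-1}\gamma_\alpha\mat{C}$. By invariance, $\mat{Z}\in\mathscr{C}$ and $\mat{B}'=\mat{Z}\mat{D}_\alpha\mat{B}\in\mathscr{DC}\mat{B}$. Hence $\mat{B}'\in\mathscr{D}\mat{B}$ and $\mat{Z}$ is diagonal. As in (a), $\mat{Z}$ simplifies to the empty product, which gives~(\ref{rescaling}).

Conversely, assume uniqueness modulo rescaling and let $\mat{B}'=\mat{D}\mat{C}\mat{B}$ with $\mat{B},\mat{B}'\in\mathfrak{B}$ and $\mat{C}$ irreducible. The filter bank $\mat{B}'$ also has a factorization with no steps. So $\mat{C}$ is empty and $\mat{B}'\in\mathscr{D}\mat{B}$.
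\end{IEEEproof}

\rem
Theorem~\ref{thm:exact} contains~\cite[Theorem~1]{GLS1}. In an order-increasing structure no nonempty irreducible product equals $\mat{I}$, so there is no null sequence. If the structure is also $\mathscr{D}$-invariant, a relation $\mat{B}'=\mat{D}\mat{C}\mat{B}$ with $\mat{C}\neq\mat{I}$ would make each base of higher order than the other, so $\mathfrak{B}$ is separated.

By Lemma~\ref{lem:null}, the absence of null sequences already gives $\mathscr{C}\cong\mathscr{U}*\mathscr{L}$ and $\mathscr{D}\cap\mathscr{C}=\{\mat{I}\}$. The free and semidirect product decompositions of~\cite{GTS} therefore hold for every $\mathscr{D}$-invariant structure without null sequences.

\begin{exmp}
\emph{Invariance cannot be dropped when there are two bases.} Let $\PP_0\equiv\mathbb{Z}z+\mathbb{Z}(\sqrt2z+1)$ and $\PP_1\equiv\mathbb{Z}z$. Let $\mathscr{D}$ be generated by $\mat{D}_\alpha$ with $\alpha^{-2}=\sqrt2$, and let $\mathfrak{B}\equiv\{\mat{I},\mat{B}'\}$ with $\mat{B}'\equiv\upsilon(-1)\mat{D}_\alpha$. Every nonzero lifting filter is a polynomial of degree one, so an irreducible cascade of $N$ steps has order $N$ and the structure is order-increasing. Yet $\mat{D}_\alpha\upsilon(z)=\upsilon(\sqrt2z+1)\mat{B}'$, and $\mat{B}'$ is not a rescaling of $\mat{I}$.
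\end{exmp}

\section{A Uniqueness Theory for Directed Structures}\label{sec:Directed}
We now give explicit conditions that imply the two requirements of Theorem~\ref{thm:exact}.

\subsection{Reduced Filter Banks}
\begin{defn}\label{defn:reduced}
Let $\mathfrak{S}$ be advancing. A matrix $\mat{B}\in\mathscr{N}$ is \emph{reduced} if, for $m=0,1$ and every nonzero $S\in\PP_m$, the scalar filter $B_m$ has no term $z^e$ with
\[ e=2d^+S+d^+B_{1-m}. \]
For a delaying structure, replace $d^+$ by $d^-$ and $z^e$ by $z^{-e}$. If $\mathfrak{S}$ is both advancing and delaying, fix one of the two conventions.
\end{defn}

Multiplying by $\mat{D}_K$ preserves this property. The identity is always reduced: its scalar filters are $1$ and $z$, while the forbidden exponents are odd for $m=0$ and even for $m=1$.

\begin{lem}\label{lem:growth}
Let $\mathfrak{S}$ be directed and let $\mat{B}$ be reduced. If $\mat{S}_{N-1}\cdots\mat{S}_0$ is irreducible and $N\geq1$, then $\mat{S}_{N-1}\cdots\mat{S}_0\mat{B}$ is not reduced.
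\end{lem}
\begin{IEEEproof}
We treat the advancing case; the other is obtained by replacing $z$ with $z^{-1}$ in~(\ref{scalar_step}). Let step $n$ have update characteristic $m$, and put
\[ e_n\equiv 2d^+S_n+d^+E^{(n)}_{1-m}. \]
We show by induction that $z^{e_n}$ occurs in $E^{(n)}_m$. The case $n=N-1$ is then the assertion of the lemma.

The top exponent of the last term in the update~(\ref{scalar_step}) is $e_n$, so it suffices that $z^{e_n}$ not occur in $E^{(n-1)}_m$. For $n=0$ this holds because $\mat{B}$ is reduced. For $n\geq1$, step $n-1$ has characteristic $1-m$, and the induction hypothesis gives
\[ d^+E^{(n-1)}_{1-m}\geq e_{n-1}=2d^+S_{n-1}+d^+E^{(n-1)}_m . \]
Since $S_nS_{n-1}$ is a loop filter,
\[ e_n\geq2d^+(S_nS_{n-1})+d^+E^{(n-1)}_m>d^+E^{(n-1)}_m , \]
as required.
\end{IEEEproof}

\begin{thm}[Uniqueness for directed structures]\label{thm:directed}
A directed structure has no null sequence. If it has one base, its irreducible factorizations are unique. If it is $\mathscr{D}$-invariant and all its bases are reduced, they are unique modulo rescaling.
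\end{thm}
\begin{IEEEproof}
Lemma~\ref{lem:growth} with $\mat{B}=\mat{I}$ shows that no nonempty irreducible product equals $\mat{I}$. By Lemma~\ref{lem:null} there is no null sequence, and Theorem~\ref{thm:exact}(a) gives the second claim. For the third, let $\mat{B}'=\mat{D}_K\mat{C}\mat{B}=(\gamma_K\mat{C})\mat{D}_K\mat{B}$ with $\mat{C}$ irreducible. Both $\mat{B}'$ and $\mat{D}_K\mat{B}$ are reduced, so $\mat{C}$ is empty by Lemma~\ref{lem:growth}. Thus $\mathfrak{B}$ is separated, and Theorem~\ref{thm:exact}(b) applies.
\end{IEEEproof}

\begin{exmp}
\emph{The WS and HS structures of~\cite[Section~IV]{GLS1}.} In the WS case, nonzero upper filters satisfy $S(z^{-1})=zS(z)$, so $d^+S\geq0$. Nonzero lower filters satisfy $S(z^{-1})=z^{-1}S(z)$, so $d^+S\geq1$. The structure is advancing and has the single base $\mat{I}$.

In the HS case, all lifting filters satisfy $S(z^{-1})=-S(z)$, so $d^+S\geq1$ when $S\neq0$. The two base filters are concentric and of equal length, so $d^+B_0=d^+B_1$ and every base is reduced.

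Theorem~\ref{thm:directed} thus recovers the WS and HS uniqueness results of~\cite{GLS2} without computing polyphase support intervals.
\end{exmp}

\subsection{Comparison With the Order-Increasing Property}
The first structure in~(\ref{two_structures}) is directed and not order-increasing. For linear structures the opposite combination is impossible.

\begin{thm}\label{thm:order}
Every linear order-increasing structure is directed.
\end{thm}
\begin{IEEEproof}
Suppose $\mathfrak{S}$ is linear and order-increasing but not directed. It then has a causal loop filter $Y=pq$ and an anticausal loop filter $X=p'q'$. Neither is constant, by Example~\ref{exmp:null} and Lemma~\ref{lem:null}. We construct an irreducible cascade along which the order falls.

\emph{Step 1: for every $L$ there is an irreducible product $\mat{W}$, with lower steps at both ends, such that $d^+(\mat{W}-\mat{I})\leq-L$.}
Let $y_0$ be the constant term of $Y$ and put $\eta\equiv Y-y_0$, so that $d^+\eta\leq-1$. Consider irreducible products of the matrices $\upsilon(t)$ and $\lambda(tY)$, $t\in\F^*$, which have entries in $\F[Y]$.

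Some nonempty product of this kind is congruent to $\mat{I}$ modulo $\eta$. If $y_0=0$, take $\lambda(Y)$. Otherwise, apply Lemma~\ref{lem:null} to the null sequence $(1,-2,1)$ to get a constant irreducible product equal to $\mat{I}$, and replace each $\lambda(t)$ in it by $\lambda(tY/y_0)$.

Suppose a nonempty irreducible product is congruent to $\mat{I}$ modulo $\eta^j$. Conjugate it by $\lambda(tY)$, choosing $t\neq0$ so that no end step cancels, and merge adjacent lower steps. The result, $\mat{A}$, satisfies the same congruence and has lower steps at both ends. With $\mat{A}'\equiv\upsilon(1)\mat{A}\upsilon(-1)$, the commutator $\mat{A}\mat{A}'\mat{A}^{-1}(\mat{A}')^{-1}$ is irreducible and congruent to $\mat{I}$ modulo $\eta^{2j}$. Iterating, we obtain such an $\mat{A}$ with $j$ as large as desired.

Conjugation by $\diag(p,1)$ sends $\upsilon(t)$ to $\upsilon(tp)$ and $\lambda(tY)$ to $\lambda(tq)$. It turns $\mat{A}$ into an irreducible product $\mat{W}$ in $\mathfrak{S}$ with $d^+(\mat{W}-\mat{I})\leq-j+|d^+p|$.

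\emph{Step 2: a product that grows at one end only.}
Let $\mat{U}\equiv(\upsilon(p')\lambda(q'))^r$. It is the conjugate of $(\upsilon(1)\lambda(X))^r$ by $\diag(p',1)$, so
\[ \mat{U}=\begin{bmatrix}f_1(X)&p'f_2(X)\\q'f_3(X)&f_4(X)\end{bmatrix} \]
for polynomials $f_i$ with $\deg f_1=r$. Hence
\[ d^+\mat{U}\geq r,\qquad d^-\mat{U}\leq\mu\equiv\max(0,\,d^-p',\,d^-q'). \]

\emph{Step 3: the order falls.}
Fix $\mat{B}\in\mathfrak{B}$ and $r>\mu+2d^+\mat{B}$. Choose $\mat{W}$ as in Step~1 with $L=2d^+\mat{U}$. Then $\mat{W}$ and $\mat{U}^{-1}\mat{W}\mat{U}=\mat{I}+\mat{U}^{-1}(\mat{W}-\mat{I})\mat{U}$ both have $d^+\leq0$. The cascade $\mat{H}\equiv\mat{U}^{-1}\mat{W}\mat{U}\mat{B}$ is irreducible, and $\mat{E}\equiv\mat{W}\mat{U}\mat{B}$ is one of its partial products. From $\mat{U}=\mat{W}^{-1}\mat{E}\mat{B}^{-1}$ and $\mat{H}=\mat{U}^{-1}\mat{E}$ we get
\[ d^+\mat{E}\geq r-d^+\mat{B},\qquad d^+\mat{H}\leq d^+\mat{B},\qquad d^-\mat{H}\leq d^-\mat{E}+\mu . \]
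Therefore $\order(\mat{H})\leq\order(\mat{E})-r+\mu+2d^+\mat{B}<\order(\mat{E})$, a contradiction.
\end{IEEEproof}

\section{Necessity of the Loop Filter Test}\label{sec:Classification}
\subsection{Transferring Null Sequences}
Fix a subfield $\F\subset\mathbb{C}$.

\begin{defn}
An $\F$-subspace $Q\subset\F[z,z^{-1}]$ is \emph{degenerate} if the pair $(\F,Q)$ has a null sequence.
\end{defn}

A subspace containing a nonzero constant is degenerate, by the sequence $(1,-2,1)$. The link with lifting is as follows.

\begin{lem}\label{lem:link}
Let $\mathfrak{S}$ be linear over $\F$. If $p\in\PP_m$ is nonzero and $p\PP_{1-m}$ is degenerate, then $\mathfrak{S}$ has a null sequence.
\end{lem}
\begin{IEEEproof}
In a null sequence for $(\F,p\PP_{1-m})$, multiply the entries from $\F$ by $p$ and divide the others by $p$. The continuant is still zero by~(\ref{gauge}).
\end{IEEEproof}

The next lemma is the key to the classification. It lets us adjoin the constants to a space of filters and then multiply the space by any of its nonconstant elements.

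\begin{lem}[Transfer lemma]\label{lem:transfer}
Let $Q\subset\F[z,z^{-1}]$ be a subspace, let $V\equiv\F+Q$, and let $s\in V$ be nonconstant. If $sV$ is degenerate, then so is $Q$.
\end{lem}
\begin{IEEEproof}
We may assume $Q\cap\F=\{0\}$. In a null sequence for $(\F,sV)$, multiply the entries from $\F$ by $s$ and divide the others by $s$. By~(\ref{gauge}) this gives nonzero $v_1,\ldots,v_n\in V$ with $\kappa(v_1,\ldots,v_n)=0$. Every second entry is a nonzero multiple of $s$, so no two consecutive entries are constant. Write
\[ v_i=c_i+y_i,\qquad c_i\in\F,\quad y_i\in Q . \]
Our task is to separate the constants $c_i$ from the filters $y_i$.

Consider the two recurrences
\begin{equation}\label{recurrences}
u_{i+1}=v_iu_i+u_{i-1},\qquad \phi_{i+1}=c_i\phi_i+\phi_{i-1},\qquad 1\leq i\leq n.
\end{equation}
Take $u_0\equiv0$ and $u_1\equiv1$, so that $u_{n+1}=\kappa(v_1,\ldots,v_n)=0$. The solutions $\phi$ over $\F$ form a two-dimensional space, and any two consecutive values are coordinates on it. Each $\phi_i$ is thus a nonzero linear functional on this space. Since $\F$ is infinite, we can choose a solution with $\phi_0,\ldots,\phi_{n+1}$ all nonzero. Define
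\begin{align*}
r_i&\equiv u_i/\phi_i, &
w_i&\equiv(-1)^i(u_{i+1}\phi_i-u_i\phi_{i+1}),\\
a_i&\equiv\frac{(-1)^i}{\phi_i\phi_{i+1}}\in\F^*, &
b_i&\equiv(-1)^i\phi_i^2\,y_i\in Q .
\end{align*}
Then $r_{i+1}-r_i=a_iw_i$ for $0\leq i\leq n$. For $1\leq i\leq n$, (\ref{recurrences}) gives
\begin{align*}
w_i-w_{i-1}&=(-1)^i\bigl[(u_{i+1}-u_{i-1})\phi_i-u_i(\phi_{i+1}-\phi_{i-1})\bigr]\\
&=(-1)^i(v_i-c_i)\,u_i\phi_i\;=\;b_ir_i .
\end{align*}
So the interleaved sequence $r_0,w_0,r_1,w_1,\ldots,w_n,r_{n+1}$ obeys the continuant recurrence with coefficients $a_0,b_1,a_1,\ldots,b_n,a_n$. It starts with $r_0=0$ and $w_0=\phi_0$, and hence
\begin{equation}\label{separated}
\phi_0\,\kappa(a_0,b_1,a_1,\ldots,b_n,a_n)=r_{n+1}=0 .
\end{equation}

It remains to remove the zero entries. If $b_i=0$, then $c_i=v_i\neq0$ and
\[ a_{i-1}+a_i=\frac{(-1)^{i-1}c_i}{\phi_{i-1}\phi_{i+1}}\neq0 . \]
No two consecutive $b_i$ vanish, so the triples $(a_{i-1},0,a_i)$ in~(\ref{separated}) are disjoint. Merging each of them by~(\ref{merge}) leaves a null sequence for $(\F,Q)$.
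\end{IEEEproof}

\begin{lem}\label{lem:euclid}
A subspace $Q$ is degenerate if $V\equiv\F+Q$ contains either
\begin{enumerate}
\item[(a)] $z^\alpha$ and $z^{-\beta}$ for some integers $\alpha,\beta\geq1$, or
\item[(b)] $z$ and a nonconstant causal filter $Y$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) Use induction on $\alpha+\beta$.
\begin{itemize}
\item If $\alpha=\beta$, then $z^\alpha V$ contains $1$.
\item If $\alpha<\beta$, then $z^\alpha V$ contains $z^\alpha$ and $z^{-(\beta-\alpha)}$.
\item If $\alpha>\beta$, then $z^{-\beta}V$ contains $z^{\alpha-\beta}$ and $z^{-\beta}$.
\end{itemize}
The new space is degenerate, directly in the first case and by induction in the other two. Lemma~\ref{lem:transfer} then shows that $Q$ is degenerate.

(b) Use induction on $d^-Y\geq1$. Let $y_0$ be the constant term of $Y$. The space $zV$ contains $z$ and the nonzero causal filter $Y'\equiv z(Y-y_0)$, and $d^-Y'=d^-Y-1$. If $d^-Y=1$, then $Y'$ is constant and $zV$ is degenerate. Otherwise $zV$ is degenerate by induction. Apply Lemma~\ref{lem:transfer} with $s=z$.
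\end{IEEEproof}

\subsection{The Classification Theorem}
\begin{thm}[Main theorem]\label{thm:main}
Let $\mathfrak{S}$ be a linear structure over $\F$ in at least one of the following classes.
\begin{enumerate}
\item[(T)] \emph{Prescribed taps:} $\PP_i=\spn_{\F}\{z^n:n\in A_i\}$ for arbitrary nonempty sets $A_0,A_1\subset\mathbb{Z}$.
\item[(L)] \emph{Linear phase:} there are $c_i\in\mathbb{Z}$ and $\epsilon_i=\pm1$ with $S(z^{-1})=\epsilon_iz^{-c_i}S(z)$ for all $S\in\PP_i$.
\item[(C)] \emph{Causal or anticausal:} all loop filters are causal, or all are anticausal.
\item[(F)] \emph{First-order loop:} some loop filter has the form $a+bz$ or $a+bz^{-1}$.
\end{enumerate}
Then $\mathfrak{S}$ has no null sequence if and only if it is directed. Consequently:
\begin{enumerate}
\item[(i)] If $\mathfrak{B}$ has one element, irreducible factorizations are unique if and only if $\mathfrak{S}$ is directed.
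\item[(ii)] If $\mathfrak{S}$ is $\mathscr{D}$-invariant, they are unique modulo rescaling if and only if $\mathfrak{S}$ is directed and $\mathfrak{B}$ is separated.
\item[(iii)] If $\mathfrak{S}$ is not directed, every filter bank it generates has irreducible factorizations of arbitrarily large length.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
By Theorem~\ref{thm:directed}, a directed structure has no null sequence. Suppose $\mathfrak{S}$ is not directed; we must find one. By Example~\ref{exmp:null} we may assume that no loop filter is constant.

\emph{Class (T).} The $d^+$-degrees of the loop filters form the set $A_0+A_1$, and their $d^-$-degrees form its negative. This set omits $0$, and as $\mathfrak{S}$ is not directed it has elements of both signs. Choose $a,a'\in A_0$ and $b,b'\in A_1$ with $a+b>0>a'+b'$. If $a+b'<0$, then $z^a\PP_1$ contains $z^{a+b}$ and $z^{a+b'}$. If $a+b'>0$, then $z^{b'}\PP_0$ contains $z^{a+b'}$ and $z^{a'+b'}$. In either case Lemmas~\ref{lem:euclid}(a) and~\ref{lem:link} give a null sequence.

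\emph{Class (L).} Put $c\equiv c_0+c_1$. Every loop filter $G$ satisfies
\[ d^+G-d^-G=c,\qquad d^+G+d^-G\geq0 . \]
If $c>0$ the structure is advancing, and if $c<0$ it is delaying. If $c=0$ then $d^+G=d^-G$, and both are positive because $G$ is not constant. Each case contradicts our assumptions.

\emph{Class (C).} If all loop filters are causal and none is constant, then none is anticausal and $\mathfrak{S}$ is delaying. This contradicts our assumptions, and the anticausal case is symmetric.

\emph{Class (F).} Replacing $z$ by $z^{-1}$ if necessary, let $pq=a+bz$ with $b\neq0$. Since $\mathfrak{S}$ is not advancing, some loop filter $p'q'$ is causal. Then
\[ d^+(pq')+d^+(p'q)=d^+(pq)+d^+(p'q')\leq1, \]
so one of the loop filters $pq'$ and $p'q$ is causal, and it is nonconstant. Accordingly, $\F+p\PP_1$ or $\F+q\PP_0$ contains both $z$ and a nonconstant causal filter. Lemmas~\ref{lem:euclid}(b) and~\ref{lem:link} give a null sequence.

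Statements (i)--(iii) now follow from Theorem~\ref{thm:exact} and Lemma~\ref{lem:null}.
\end{IEEEproof}

\begin{cor}\label{cor:explicit}
Let $\mathfrak{S}$ be linear with one base and any gain scaling group.
\begin{enumerate}
\item[(a)] In class (T), irreducible factorizations are unique if and only if $A_0+A_1\subset\{1,2,\ldots\}$ or $A_0+A_1\subset\{-1,-2,\ldots\}$.
\item[(b)] In classes (L) and (C), they are unique if and only if no loop filter is constant. In class (L) they therefore fail to be unique exactly when $c_0+c_1=0$ and both $\PP_0$ and $\PP_1$ contain a monomial.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
The proof of Theorem~\ref{thm:main} identifies the directed structures in these classes. For the last sentence, note that a constant loop filter is a product of two monomials, and that a monomial $z^e\in\PP_i$ has $2e=c_i$.
\end{IEEEproof}

\rem
Part (a) shows that no criterion stated in terms of the permitted tap positions can guarantee uniqueness in more cases than Theorem~\ref{thm:directed} does.

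Part (b) also holds for reversible structures in which each $\PP_i$ is a $\mathbb{Z}[\frac12]$-module of filters with dyadic coefficients. Only Example~\ref{exmp:null} needs a substitute. If $pq=c$ is constant, choose $j\geq1$ such that the odd part of $c$ divides $2^j-1$, and put $t\equiv(1-2^j)/(2^jc)$. Then $t$ is a nonzero dyadic number, and $(p,\,tq,\,-2^jp)$ is a null sequence.

Some closure under scalars is needed for necessity. The structure with $\PP_0=\PP_1=2\mathbb{Z}$ is not directed, but $\upsilon(2)$ and $\lambda(2)$ generate a free group of rank two~\cite{Sanov}. An explicit test for arbitrary additive groups would have to decide, for each complex $\mu$, whether $\upsilon(1)$ and $\lambda(\mu)$ generate such a group, which is the classical problem of~\cite{LyndonUllman}.

\section{Conclusions}\label{sec:Concl}
For a gain-invariant group lifting structure, uniqueness modulo rescaling is equivalent to two conditions: there is no null sequence, and the bases are separated. With one base the first condition suffices, and gain invariance is not needed. Directed structures have no null sequence, and among linear structures they form a strictly larger class than the order-increasing ones. For prescribed taps, linear phase filters, causal filters, and structures with a first-order loop filter, they are exactly the linear structures without null sequences.

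The natural final statement would be that \emph{every} linear structure without a null sequence is directed. We have neither proved nor disproved this. An undecided structure must have both a causal and an anticausal loop filter, neither of the form $a+bz^{\pm1}$. A typical example is $\PP_0=\mathbb{R}$ and $\PP_1=\spn\{f(z),\,g(z^{-1})\}$ for generic polynomials $f$ and $g$ of degree at least two. Theorem~\ref{thm:order} shows that no such structure is order-increasing, so a proof of uniqueness for one of them would need a different mechanism. We also leave open whether Corollary~\ref{cor:explicit}(a) holds with dyadic coefficients, since the transfer lemma divides by the numbers $\phi_i$.

\begin{thebibliography}{99}
\bibitem{DaubSwel98} I. Daubechies and W. Sweldens, ``Factoring wavelet transforms into lifting steps,'' \emph{J. Fourier Anal. Appl.}, vol.~4, 1998.

\bibitem{GLS1} C. M. Brislawn, ``Group lifting structures for multirate filter banks I: Uniqueness of lifting factorizations,'' \emph{IEEE Trans. Signal Process.}, vol.~58, 2010. arXiv:1310.2206.

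\bibitem{GLS2} C. M. Brislawn, ``Group lifting structures for multirate filter banks II: Linear phase filter banks,'' \emph{IEEE Trans. Signal Process.}, vol.~58, 2010. arXiv:1310.2208.

\bibitem{GTS} C. M. Brislawn, ``Group-theoretic structure of linear phase multirate filter banks,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1309.7665.

\bibitem{Causal} C. M. Brislawn, ``Factoring perfect reconstruction filter banks into causal lifting matrices: A Diophantine approach,'' arXiv:1902.09040.

\bibitem{Nagao} H. Nagao, ``On $GL(2,K[x])$,'' \emph{J. Inst. Polytech. Osaka City Univ. Ser.~A}, vol.~10, pp.~117--121, 1959.

\bibitem{Cohn} P. M. Cohn, ``On the structure of the $GL_2$ of a ring,'' \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, vol.~30, pp.~5--53, 1966.

\bibitem{Serre} J.-P. Serre, \emph{Trees}. Springer-Verlag, 1980.

\bibitem{LyndonUllman} R. C. Lyndon and J. L. Ullman, ``Groups generated by two parabolic linear fractional transformations,'' \emph{Canad. J. Math.}, vol.~21, pp.~1388--1403, 1969.

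\bibitem{CuntzHolm} M. Cuntz and T. Holm, ``Frieze patterns over integers and other subsets of the complex numbers,'' \emph{J. Comb. Algebra}, vol.~3, pp.~153--188, 2019.

\bibitem{Mabilat} F. Mabilat, ``$\lambda$-quiddity and subgroups generated by an algebraic number,'' arXiv:2212.03142.

\bibitem{Folded} A. J. van der Poorten and J. Shallit, ``Folded continued fractions,'' \emph{J. Number Theory}, vol.~40, pp.~237--250, 1992.

\bibitem{Sanov} I. N. Sanov, ``A property of a representation of a free group,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~57, pp.~657--659, 1947.
\end{thebibliography}
\end{document}
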